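\documentclass[11pt]{article}
\title{\textbf{On complete stationary solutions to the Einstein-Maxwell-Klein-Gordon equations with physical coupling constants}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}{{\noindent \it Proof.}}{{\hfill$\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ul}{\underline}
\begin{document}
\maketitle

\begin{abstract}
We study geodesically complete stationary solutions of the four-dimensional inheriting Einstein-Maxwell-Klein-Gordon equations in which the fields have positive energy. No asymptotic condition, curvature bound or further symmetry is assumed. When $\Lambda>0$, we prove that every static solution is covered by $AdS_2\times S^2$ or $\R^{1,1}\times S^2$. When $\Lambda\geq0$, we prove that every strongly causal stationary solution with a nonzero electric or magnetic charge is covered by the near-horizon geometry of an extremal Kerr-Newman(-de Sitter) black hole.
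\end{abstract}

\section{Introduction}

The aim of this paper is to classify geodesically complete stationary spacetimes filled with an electromagnetic field of positive energy. In vacuum the answer is known. Extending results of Einstein-Pauli \cite{EP} and Lichnerowicz \cite{L}, Anderson \cite{A} and Chen \cite{Chen1} showed that a 4-d spacetime of this kind with $\Lambda\geq0$ is flat. Reiris \cite{Re} treated static scalar fields. Chen \cite{Chen2} added a Maxwell field with vanishing Poynting vector, but his flatness theorem requires this field to have \emph{negative} energy.

The equations, on a connected oriented 4-d spacetime $(M,g_M)$, are
\begin{equation}\label{EMKG}
\begin{split}
&R_{\alpha\beta}-\tfrac12Rg_{\alpha\beta}+\Lambda g_{\alpha\beta}
=\kappa\big(F_{\alpha\gamma}F_{\beta}{}^{\gamma}-\tfrac14|F|^2g_{\alpha\beta}\big)\\
&\hspace{3.6cm}+\kappa'\big[\phi_\alpha\cdot\phi_\beta-\tfrac12(|d\phi|^2+m^2|\phi|^2)g_{\alpha\beta}\big],\\
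&dF=d\ast F=0,\qquad \triangle_{g_M}\phi=m^2\phi ,
\end{split}
\end{equation}
where $\phi$ takes values in $\R$ or $\R^2$. The spacetime is \emph{stationary} if it has a Killing field $X$ which is timelike everywhere, and \emph{static} if in addition $X^\perp$ is integrable. A solution is \emph{inheriting} if
\begin{equation}\label{inh}
\mathcal L_XF=0,\qquad d\phi(X)=0 .
\end{equation}
Throughout the paper the coupling constants have the physical signs
\[
\kappa>0,\qquad \kappa'>0,
\]
whereas $\kappa\leq0$ in \cite{Chen2}.

With these signs there are complete solutions which are not flat. For $\Lambda=0$ two static ones are classical: the Melvin universe \cite{Me} and the Bertotti-Robinson universe \cite{Be,Ro}. Rescaling them shows that the local curvature estimate on which \cite{Chen1,Chen2} rest is false for $\kappa>0$. Garfinkle and Glass \cite{GG} conjectured that there are no other non-flat, complete, static Einstein-Maxwell spacetimes. Our first result solves the corresponding problem for a positive cosmological constant.

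For $A\geq0$, consider the metric
\[
g_A=-(1+Ay^2)dt^2+\frac{dy^2}{1+Ay^2}\qquad\text{on }\R^2 .
\]
It is the simply connected anti-de Sitter plane if $A>0$, and the Minkowski plane if $A=0$.

\begin{thm}\label{T1}
Let $(M,g_M,F,\phi)$ be a geodesically complete static solution of (\ref{EMKG}) (\ref{inh}) with $\Lambda>0$. Then $\phi$ is constant, $F$ is parallel, and the universal cover of $(M,g_M)$ is isometric to $\R^2\times S^2$ with the product metric
\begin{equation}\label{prod}
g_A+\frac{1}{A+2\Lambda}\,g_{S^2}
\end{equation}
for some $A\geq0$, where $g_{S^2}$ is the unit round metric.
\end{thm}

All the metrics (\ref{prod}) occur; see \cite{Be,PH}.

The second result includes $\Lambda=0$, and needs neither staticity nor a condition on the Poynting vector. By a \emph{charge} we mean the integral of $F$ or $\ast F$ over a closed oriented surface. If some charge is nonzero, then $H_2(M,\R)\neq0$.

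\begin{thm}\label{T2}
Let $(M,g_M,F,\phi)$ be a geodesically complete, strongly causal, stationary solution of (\ref{EMKG}) (\ref{inh}) with $\Lambda\geq0$. Suppose that $H_2(M,\R)\neq0$. Then $\phi$ is constant. Either $g_M$ is flat and $F=0$, or the universal cover is $\R^2\times S^2$ with one of the metrics (\ref{prod}) or
\begin{equation}\label{KN}
\begin{split}
&(r_0^2+p^2)\Big(g_A+\frac{dp^2}{P(p)}\Big)+\frac{P(p)}{r_0^2+p^2}\,(d\varphi+2r_0y\,dt)^2,\\
&P(p)=Ar_0^2+\Lambda r_0^4-q^2-(A+2\Lambda r_0^2)p^2-\tfrac{\Lambda}{3}p^4 .
\end{split}
\end{equation}
Here $A\geq0$, $r_0>0$ and $q$ are constants, $p$ runs between the two real zeros of $P$, and $\varphi$ is periodic.
\end{thm}

The metrics (\ref{KN}) are the near-horizon geometries of extremal Kerr-Newman(-de Sitter) black holes, in global coordinates \cite{BH,KL2}. The field $\partial_t$ is timelike everywhere exactly when $4P(0)\leq Ar_0^2$, that is, when the rotation is slow. In physical terms, a regular equilibrium which carries charge without charged matter is never an isolated body: it is an infinite black hole throat.

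\begin{rem}
The proof of Theorem \ref{T2} gives the Garfinkle-Glass conjecture for inheriting solutions with $\pi_2(M)\neq0$. We do not settle the remaining case $\Lambda=0$, $\pi_2(M)=0$, which contains the Melvin universe. Nor do we exclude non-static solutions with $\Lambda>0$ and no charge.
\end{rem}

Theorem \ref{T2} is proved by applying Galloway's null splitting theorem \cite{Ga} in two opposite directions. Galloway and Graf \cite{GaGr} used two null foliations of this kind for spacetimes assumed to be asymptotic to $AdS_2\times S^2$. The link between such a foliation and the extremal horizon equations is due to Paw{\l}owski, Lewandowski and Jezierski \cite{PLJ}, and the Killing field $\xi$ below is the one found by Dunajski and Lucietti \cite{DL}. Related splitting and rigidity results for static metrics are in \cite{Wy,BF,CLS}.

The main work in Theorem \ref{T1} is to exclude a space with only one end. In that case no line and no minimal surface is given, and the curvature is not controlled. We use the $\mu$-bubbles of Gromov \cite{Gr,Zh,CL} twice. A first family shows that the end has cross-sections of bounded area, on which the typical value of $|X|$ tends to infinity. A second bubble, for a small perturbation of the area, is almost an equipotential surface. Since it encloses no charge, it encloses almost no electromagnetic energy. This is incompatible with the growth of $|X|$.

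Section 2 contains the proof of Theorem \ref{T2}, and Section 3 that of Theorem \ref{T1}.

\section{Stationary solutions with charge}

\subsection{Preliminaries}

We write $\bar g=g_M$ and rescale $F$ so that $\kappa=2$. The Einstein equation becomes
\begin{equation}\label{ric}
\bar R_{\alpha\beta}=2F_{\alpha\gamma}F_\beta{}^\gamma-\tfrac12|F|^2\bar g_{\alpha\beta}+\sigma_{\alpha\beta}+\lambda\bar g_{\alpha\beta},
\end{equation}
where $\sigma_{\alpha\beta}=\kappa'\phi_\alpha\cdot\phi_\beta$ and $\lambda=\Lambda+\frac{\kappa'}{2}m^2|\phi|^2$. In particular $\bar Ric\geq0$ on null vectors.

Geodesic completeness implies that $X$ is complete \cite[Lemma 3.2]{Chen1}. If $M$ is also chronological, then by \cite{H} we have $M=\R\times N$, $X=\partial_t$ and
\begin{equation}\label{stat}
\bar g=-u^2(dt+\theta)^2+g ,
\end{equation}
with $u>0$, $\theta$ and $g$ defined on $N$. The metric $g$ is complete, because its geodesics lift to geodesics of $\bar g$ orthogonal to $X$.

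We will use three known results.

\medskip
\noindent(A) (Galloway \cite{Ga}.) In a null geodesically complete spacetime with $\bar Ric\geq0$ on null vectors, every null line (inextendible achronal null geodesic) lies in a smooth, closed, achronal, totally geodesic null hypersurface.

\medskip
\noindent(B) (Hermann, Reinhart \cite{He,Rei}.) Consider a foliation with a complete bundle-like metric, whose leaves are closed and have trivial holonomy. Then the leaf space is a Riemannian manifold, and the projection onto it is a Riemannian submersion and a fibre bundle.

\medskip
\noindent(C) (Uniqueness of the extremal Kerr-Newman horizon \cite{LP,KL1,KL2,CKL}.) Let $\gamma$ be a metric on $S^2$ with a Killing field $\xi\neq0$. Let $\Gamma>0$, $e_1$, $e_2$ be $\xi$-invariant functions, and put $\omega=\Gamma\,dv\wedge dy$. Suppose that
\[
\Gamma(2dv\,dy-Ay^2dv^2)+\gamma(dx+y\xi\,dv,\,dx+y\xi\,dv),\qquad F=e_1\omega+e_2\ast\omega
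\]
solve the Einstein-Maxwell equations with cosmological constant $\Lambda\geq0$. Then, after a constant rescaling of $y$,
\[
\Gamma=r_0^2+p^2,\qquad \gamma=\frac{\Gamma}{P}dp^2+\frac P\Gamma d\varphi^2,\qquad \xi=2r_0\partial_\varphi,
\]
with $P$ as in (\ref{KN}).

\subsection{Two null foliations}

In this subsection and the next, the solution is geodesically complete, strongly causal and inheriting, and we assume:
\begin{equation}\label{two}
\text{a closed surface $\Sigma$ separates $N$ into two unbounded parts $N_-$, $N_+$.}
\end{equation}

\begin{lem}\label{fol}
There are functions $v,\ul v$ on $M$ with $Xv=X\ul v=1$ whose level sets are totally geodesic null hypersurfaces. There are also a closed Riemannian surface $(S,\gamma)$, an interval $I$ and a diffeomorphism $(v,z,x):M\to\R\times I\times S$, with $z=v-\ul v$, such that $X=\partial_v$ and
\begin{equation}\label{dn}
\bar g=-2G\,dv\,d\ul v+\gamma(dx+Ydv,\,dx+Ydv).
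\end{equation}
Here $G=G(z,x)>0$, and $Y=Y(z)$ is a Killing field of $\gamma$ for each $z$. If $\theta=0$ in (\ref{stat}), one can take $Y=0$.
\end{lem}

\begin{pf}
We first construct a null line. For $x,x'\in N$, let $d(x,x')$ be the infimum of the increments of $t$ along future timelike curves from the orbit $x$ to the orbit $x'$. This function satisfies the triangle inequality, and $d(x,x)=0$ by chronology. Nearby orbits can be joined with a small increment, so $d$ is finite and continuous.

Take divergent sequences $x_k\in N_-$ and $x_k'\in N_+$. Join the orbits $x_k$ and $x'_k$ by a future timelike curve with increment at most $d(x_k,x_k')+1/k$. Then the increment of each subarc exceeds the value of $d$ at its endpoints by at most $1/k$. Translate the curve so that $t=0$ at its last point over $\Sigma$. By the limit curve lemma, a subsequence converges to an inextendible causal curve $c$ on which all increments are at most $d$. A timelike curve has increment strictly larger than $d$, so $c$ is achronal. Thus $c$ is a null line, and its future half lies over $\overline{N_+}$.

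Let $\mathcal H\supset c$ be the connected hypersurface given by (A). It is achronal and transverse to $X$, so it is the graph $t=b(x)$ of a smooth function over an open subset of $N$. Achronality gives $b(x')-b(x)\leq d(x,x')$. As $\mathcal H$ is closed, this subset is closed too, hence equal to $N$. Put $v=t-b$. Then $\ell=\bar\nabla v$ is a complete geodesic null field which commutes with $X$.

The generators of $\mathcal H\cong N$ foliate $N$. By strong causality they leave every compact set in both directions, so they are closed and diffeomorphic to $\R$. The normal bundle of the foliation in $(N,g)$ is isometric to $\{X,\ell\}^\perp\cong T\mathcal H/\ell$. The metric of $T\mathcal H/\ell$ is invariant under $\ell$, because $\mathcal H$ is totally geodesic. So $g$ is bundle-like, and (B) gives $N\cong\R\times S$, where $(S,\gamma)$ is the space of generators. By (\ref{two}), $N$ has more than one end, so $S$ is compact. It follows that all generators run in the future into the same end as $c$, which lies in $N_+$.

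Exchanging $N_-$ and $N_+$, we obtain $\ul v$ and $\ul\ell=\bar\nabla\ul v$, whose generators run into $N_-$. Totally geodesic hypersurfaces which are tangent at a point agree near that point. Hence the set $\{dv=d\ul v\}$ is open and closed. It is not all of $M$, so it is empty. Therefore $G=-1/\langle\ell,\ul\ell\rangle$ is positive, and $\ell(z)=1/G$.

A common level set of $v$ and $\ul v$ is closed, spacelike and totally geodesic, hence complete. It maps to $(S,\gamma)$ by a local isometry, so the map is onto. The map is injective because $z$ increases along $\ell$. This gives the coordinates $(v,z,x)$ and the form (\ref{dn}), with
\begin{equation}\label{ll}
G\ell=\partial_z,\qquad G\ul\ell=Y-\partial_v-\partial_z .
\end{equation}
The level sets of $\ul v$ are totally geodesic, so $\mathcal L_{Y(z)}\gamma=0$.

If $\theta=0$, the reflection $t\mapsto-t$ allows us to take $\ul v=t+b$. The common level sets are then orthogonal to $X$, which means that $Y=0$.
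\end{pf}

\subsection{Field equations}

\begin{lem}\label{nh}
The field $\phi$ is constant and $m\phi=0$. Moreover $M=\R^2\times S$, and
\begin{equation}\label{nhg}
\bar g=\Gamma\big(2dv\,dy-(1+Ay^2)dv^2\big)+\gamma(dx+y\xi\,dv,\,dx+y\xi\,dv),
\end{equation}
$F=e_1\omega+e_2\ast\omega$, $\omega=\Gamma\,dv\wedge dy$. Here $A\geq0$, $\xi$ is a Killing field of $\gamma$, and $\Gamma>0$, $e_1$, $e_2$ are $\xi$-invariant functions on $S$. If $\theta=0$, then $\xi=0$.
\end{lem}

\begin{pf}
The Raychaudhuri equation gives $\bar Ric(\ell,\ell)=\bar Ric(\ul\ell,\ul\ell)=0$. By (\ref{ric}), $\ell$ and $\ul\ell$ annihilate $\phi$ and are principal null directions of $F$. So $F=e_1\omega+e_2\ast\omega$ with $\omega=G\,dv\wedge dz$. Restricting $dF=d\ast F=0$ to the null hypersurfaces shows that $\ell$ and $\ul\ell$ also annihilate $e_1$ and $e_2$. By (\ref{inh}) and (\ref{ll}), $\phi,e_1,e_2$ are functions on $S$, invariant under every $Y(z)$. Put $e^2=e_1^2+e_2^2$. Then
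\begin{equation}\label{ricl}
\bar Ric(\ell,\cdot)=(\lambda-e^2)\,dv .
\end{equation}

Fix $z_0\in I$ and put $r=\int_{z_0}^zG\,dz$. This is an affine parameter for $\ell$, so it takes all real values. In the coordinates $(v,r,x)$,
\[
\bar g=2dv(dr+\beta)-u^2dv^2+\gamma,\qquad \beta=Y^\flat-d_Sr,\qquad u^2=2G-|Y|^2,
\]
where $d_S$ is taken at fixed $z$. This is a Kundt metric \cite[Chapter 31]{KSMH}, and $\bar R_{ra}=\frac12\partial_r^2\beta_a$. By (\ref{ricl}), the 1-form $\eta=\partial_r\beta$ does not depend on $r$. The other components that we need are then
\begin{equation}\label{kundt}
\begin{split}
\bar R_{rv}&=\tfrac12\big(-\partial_r^2(u^2)+\dv\eta-|\eta|^2\big)=\lambda-e^2,\\
\bar R_{ab}&=K_S\gamma_{ab}+\nabla_{(a}\eta_{b)}-\tfrac12\eta_a\eta_b=(\lambda+e^2)\gamma_{ab}+\sigma_{ab},
\end{split}
\end{equation}
where $K_S$ is the Gauss curvature of $\gamma$.

Put $Y_0=Y(z_0)$. Since $\beta=Y_0^\flat+r\eta$, for every $z$ we have
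\begin{equation}\label{kil}
d_Sr+r\eta=(Y-Y_0)^\flat .
\end{equation}
Fix $z_1>z_0$, and let $\Gamma$ be the positive multiple of $r(z_1,\cdot)$ with mean value $1$. By (\ref{kil}), $\xi=(d\Gamma+\Gamma\eta)^\sharp$ is a Killing field. Write $r=\Gamma y$. The divergence of (\ref{kil}) is $\dv(\Gamma\nabla y)+\xi(y)=0$, so $y=y(z)$ by the maximum principle. Hence
\[
G=\Gamma\,y'(z),\qquad Y=Y_0+y\xi .
\]

Now $y'$ is the mean value of $G$ on the common level sets of $v$ and $\ul v$, and
\[
\Gamma=G/y',\qquad \xi=[G\ell,G\ul\ell]/y' .
\]
Up to the sign of $\xi$, these expressions are unchanged when the two foliations are exchanged. We have shown that $\Gamma$ and $\xi$ are invariant under $G\ell$, so the same argument shows that they are invariant under $G\ul\ell$. By (\ref{ll}),
\[
Y_0\Gamma=\xi\Gamma=0,\qquad [Y_0,\xi]=0 .
\]

Regard $Q=2y'$ as a positive function of $y\in\R$. The first term of (\ref{dn}) is $\Gamma(2dv\,dy-Q\,dv^2)$, and $u^2=\Gamma Q-|Y_0+y\xi|^2$. By the first equation in (\ref{kundt}), $Q$ is a polynomial of degree at most two. After a translation of $y$ and a rescaling $(v,y)\mapsto(cv,y/c)$, we have $Q=1+Ay^2$ with $A\geq0$. Replacing $x$ by $\exp(vY_0)(x)$ then removes $Y_0$ and gives (\ref{nhg}).

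Finally, the Klein-Gordon equation is $\dv(\Gamma\nabla\phi)=m^2\Gamma\phi$ on $S$. Multiplying by $\phi$ and integrating gives $d\phi=0$ and $m\phi=0$.
\end{pf}

\subsection{Proof of Theorem \ref{T2}}

\begin{pf}
Since $H_2(N,\R)\neq0$, there is a connected closed oriented surface $\Sigma\subset N$ which bounds no compact domain. If $\Sigma$ does not separate, we pass to the infinite cyclic cover which it defines. This preserves completeness and strong causality. So we may assume (\ref{two}), and Lemma \ref{nh} applies.

The trace of the second equation in (\ref{kundt}) gives
\[
\int_SK_S=\int_S\big(\Lambda+e^2+\tfrac14|\eta|^2\big).
\]
If $S$ is not a sphere, then $\Lambda=0$ and $F=0$, and $\bar g$ is flat by \cite{A}. Suppose that $S$ is a sphere, so that $\R^2\times S$ is the universal cover. Put $t=v-\int dy/(1+Ay^2)$, and move $x$ by the flow of $\xi$ for the time $\int y\,dy/(1+Ay^2)$. Then
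\[
\bar g=\Gamma g_A+\gamma(dx+y\xi\,dt,\,dx+y\xi\,dt).
\]

Assume first that $\xi\neq0$. The substitution $(v,y)\mapsto(cv,y/c)$ changes $1+Ay^2$ into $c^2+Ay^2$ in (\ref{nhg}), and changes nothing else. Letting $c\to0$ gives a solution of the form in (C) with the same $\gamma,\Gamma,\xi,A$. Hence $\bar g$ is (\ref{KN}).

Now assume that $\xi=0$, and write $\Gamma=f^2$. We include the short classification of this known case \cite{KL2}. Maxwell's equations say that $f^2e_1$ and $f^2e_2$ are constant, so $e^2=q^2f^{-4}$. The Einstein equations of the warped product are
\begin{equation}\label{warp}
2f^{-1}\nabla^2f=(K_S-\Lambda-q^2f^{-4})\gamma,\qquad
f\triangle f+|\nabla f|^2=-A-\Lambda f^2+q^2f^{-2}.
\end{equation}
Suppose that $f$ is not constant. Then its rotated gradient is a nonzero Killing field on a sphere. So $f$ has exactly two critical points, with values $f_1<f_2$, and $|\triangle f|$ is the same at both. We have $|\nabla f|^2=U(f)$ and $\triangle f=U'(f)$ for some function $U$. By (\ref{warp}), $f^2U=-\frac\Lambda3f^4-Af^2+cf-q^2$ for a constant $c$. Since $U(f_1)=U(f_2)=0$,
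\[
U=(f-f_1)(f_2-f)\Big(\frac\Lambda3+\frac{\Lambda(f_1+f_2)}{3f}+\frac{q^2}{f_1f_2f^2}\Big).
\]
As $U\not\equiv0$, the last factor is positive and strictly decreasing. This gives $|U'(f_1)|>|U'(f_2)|$, a contradiction.

So we may normalize $f=1$. Then $F$ is parallel, $A=q^2-\Lambda$ and $K_S=q^2+\Lambda$, which is (\ref{prod}).
\end{pf}

\section{Static solutions with positive cosmological constant}

\subsection{Field equations}

The universal cover of a geodesically complete static spacetime is $\R\times N$ with the metric $-u^2dt^2+g$, where $(N,g)$ is complete and simply connected \cite[Theorem 2.1]{Sa}. It is strongly causal, because $t$ is a time function. From now on all geometric quantities refer to $g$.

The electric and magnetic fields $E=i_XF$ and $B=i_X\ast F$ are closed 1-forms on $N$. Put $\E=u^{-1}(E+\sqrt{-1}B)$. Then there is a complex potential $\Psi$, and the field equations give (see \cite[Section 2.2]{Chen2})
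\begin{equation}\label{st}
\begin{split}
&Ric=u^{-1}\nabla^2u+(\lambda+|\E|^2)g-2\operatorname{Re}(\E\otimes\overline{\E})+\sigma,\\
&\triangle u=(|\E|^2-\lambda)u,\qquad u\E=d\Psi,\qquad \dv\E=0 .
\end{split}
\end{equation}
In particular the scalar curvature is $R=2\lambda+2|\E|^2+\tr\sigma$.

\begin{prop}\label{main}
Let $(N,g)$ be a complete simply connected 3-manifold on which (\ref{st}) holds, with $\lambda\geq\Lambda>0$ and $\sigma\geq0$. If $-u^2dt^2+g$ is null geodesically complete, then (\ref{two}) holds.
\end{prop}

The equation of $\phi$ plays no role here. So the proposition also applies to scalar fields with any Riemannian target and any nonnegative potential.

First note that $\E\not\equiv0$. Otherwise the complete metric $u^2dt^2+g$ on $\R\times N$ would have Ricci curvature at least $\Lambda$, contrary to Myers' theorem. Since $\dv(\overline\Psi\E)=u|\E|^2$, it follows that $N$ is not compact.

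\emph{We suppose from now on that (\ref{two}) fails, and derive a contradiction.} Every connected closed surface $S\subset N$ then bounds a unique compact domain $D$. Let $\nu$ be a unit normal of $S$. We write $|S|$ for area, $f_S$ for the mean value of a function $f$ on $S$, and $\nabla^S$ for the tangential gradient. The flux of $\E$ through $S$ is zero. Therefore the electromagnetic energy in $D$ satisfies
\begin{equation}\label{flux}
\M(D):=\int_Du|\E|^2\leq\int_S|\Psi-\Psi_S|\,|\E| .
\end{equation}
For $s>0$, multiply the equation of $u$ by $(1-u/2s)_+$ and integrate over $D$. This gives
\begin{equation}\label{komar}
\int_{D\cap\{u<s\}}\Big(\Lambda u+\frac{|\nabla u|^2}{s}\Big)\leq2\M(D)+2\int_{S\cap\{u<2s\}}|u_\nu| .
\end{equation}

\subsection{A Busemann function}

The next lemma is a form of Hawking's area theorem. We write $|Df|$ for the variation measure of a $BV$ function $f$.

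\begin{lem}\label{bus}
There are a locally Lipschitz function $b$ with $|\nabla b|=1/u$ a.e.\ and no local maximum, a compact connected set $N_0$ and a number $\alpha_0>0$ with the following properties. For every compactly supported $BV$ function $f\geq0$,
\begin{align}
&\int_N|Df|\geq\alpha_0\qquad\text{if $f=1$ near $N_0$},\label{c1}\\
&\int_Nf\,\eta'(b)|\nabla b|\leq\int_N\eta(b)|Df|\qquad\text{for every Lipschitz $\eta\geq0$}.\label{c2}
\end{align}
\end{lem}

\begin{pf}
Let $d$ be the distance of the optical metric $u^{-2}g$, which need not be complete. Take a divergent sequence $x_k$, and let $b$ be a subsequential limit of $d(x_0,x_k)-d(\cdot,x_k)$. It is 1-Lipschitz for $d$. Its maximum on a small optical sphere of radius $\delta$ about $x$ is $b(x)+\delta$. Hence from each $x$ there starts an inextendible minimizing optical geodesic $c$ along which $b$ grows at unit rate. In particular $|\nabla b|=1/u$ a.e., and $b$ has no local maximum.

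The points $x$ and $c(\tau)$ are not conjugate. So $b_\tau=b(c(\tau))-|\exp^{-1}_{c(\tau)}(\cdot)|$, formed with the optical metric, is a smooth lower support function for $b$ at $x$. Its graph is part of a past light cone. The Raychaudhuri equation gives $u^{-1}\dv(u\nabla b_\tau)\geq-2/s$ at $x$, where $s$ is the affine distance to the vertex. By null completeness, $s$ can be taken arbitrarily large. Thus $\mu=\dv(u\nabla b)$ is nonnegative in the barrier sense, and so it is a nonnegative measure.

Suppose that $\mu=0$. Then $b$ is smooth, and $u\nabla b$ is a divergence-free unit field normal to the level sets of $b$. These are therefore complete stable minimal surfaces. As $R\geq2\Lambda$, their components are compact \cite{SY}. A component bounds a compact domain, yet $u\nabla b$ has nonzero flux through it. This is impossible.

So we can choose $N_0$ with $\alpha_0:=\mu(N_0)>0$. For smooth $f$, we obtain (\ref{c1}) and (\ref{c2}) by testing $\mu$ with $f$ and with $f\eta(b)$. The general case follows by approximation.
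\end{pf}

Let $D$ be a smooth compact domain. Taking $f=1_D$ in (\ref{c2}) and using the coarea formula, we get
\begin{equation}\label{c3}
|D\cap\{b=t\}|\leq|\partial D\cap\{b\geq t\}|\qquad\text{for a.e. }t .
\end{equation}
So for almost every $t$, the perimeter of $D\cap\{b<t\}$ is at most $|\partial D|$.

In the rest of the paper, $C$ and $c$ denote positive constants which depend only on $\Lambda$ and $\alpha_0$.

\subsection{Stable surfaces}

The isoperimetric argument in the following lemma is due to Xu \cite{Xu}.

\begin{lem}\label{surf}
Let $S$ be a connected closed oriented Riemannian surface with $|S|\geq\alpha_0$. Suppose that
\begin{equation}\label{spec}
\frac\Lambda2\int_Sf^2\leq\int_S\Big(\frac43|\nabla^Sf|^2+K_Sf^2\Big)\qquad\text{for all }f .
\end{equation}
Then $S$ is a sphere, $|S|\leq C$ and $\operatorname{diam}S\leq C$. Moreover, for all Lipschitz $f$,
\begin{equation}\label{sob}
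\|f-f_S\|_{L^2}\leq C\|\nabla^Sf\|_{L^1},\qquad
\int_Se^{f-f_S}\leq C\exp\Big(C\int_S|\nabla^Sf|^2\Big).
\end{equation}
\end{lem}

\begin{pf}
The choice $f=1$ shows that $S$ is a sphere of area at most $8\pi/\Lambda$. For the diameter we use the spectral Bonnet-Myers theorem \cite{SY,Xu}: if the first eigenvalue of $-\beta\triangle_S+K_S$ is at least $k>0$, where $0<\beta<4$, then $\operatorname{diam}S\leq2\pi/\sqrt{(4-\beta)k}$.

Consider a smooth simple closed curve of length $l$. It bounds two discs $U_\pm$, with inradii $r_-\leq r_+$. Let $k_\pm$ be the total geodesic curvature of $\partial U_\pm$, so that $k_++k_-=0$. Let $d$ be the distance to the curve. By the Fiala-Hartman inequality \cite{Ha}, for a.e.\ $s<r_\pm$ the length of $U_\pm\cap\{d=s\}$ is at most
\[
l-\int_0^s\Big(k_\pm+\int_{U_\pm\cap\{d<s'\}}K_S\Big)ds' .
\]
Put $f=1-d/r_\pm$ on $U_\pm$. Integrating the last bound over $0<s<r_\pm$ gives
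\[
\int_{U_\pm}K_Sf^2\leq\frac{2l}{r_\pm}-k_\pm-\frac{2|U_\pm|}{r_\pm^2}.
\]
Substituting this into (\ref{spec}), we find
\[
\frac{2\sqrt{|U_-||U_+|}}{r_-r_+}\leq\frac{|U_-|}{r_-^2}+\frac{|U_+|}{r_+^2}\leq3l\Big(\frac1{r_-}+\frac1{r_+}\Big)\leq\frac{6l}{r_-}.
\]
Since $r_+\leq C$ and $|S|\geq\alpha_0$, the smaller disc has area at most $Cl^2$.

If $U\subset S$ is any smooth domain, the smaller discs of its boundary curves cover either $U$ or $S\setminus U$. Hence $\min\{|U|,|S\setminus U|\}\leq C\operatorname{length}(\partial U)^2$. The Sobolev and Trudinger inequalities (\ref{sob}) follow from this isoperimetric inequality in the usual way.
\end{pf}

We now set up the $\mu$-bubbles. Let $N'\supset N_0$ be compact and connected. Let $\varrho\geq0$ be a smooth proper function on $N$ with $|\nabla\varrho|\leq2$, and let $R_1<R_2$ be regular values with $\varrho<R_1$ on $N'$. \emph{Barriers} are smooth functions $h_+\geq0$ and $h_-\leq0$ of $\varrho\in(R_1,R_2)$, with disjoint supports, such that
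\begin{equation}\label{bar}
\lim_{\varrho\to R_1}h_+=+\infty,\qquad \lim_{\varrho\to R_2}h_-=-\infty,\qquad
|\nabla h_\pm|\leq\tfrac12h_\pm^2+\tfrac\Lambda4 .
\end{equation}
They are obtained by cutting off a cotangent function. After $h_+$ is fixed, we can take $R_2$ large and make $h_-$ vanish on any given compact set.

Let $h=h_++h_-+h_0$, where $h_0$ is smooth and supported between the supports of $h_\pm$. Let $W=W(u)>0$ be a smooth weight with
\begin{equation}\label{W}
W''\leq0,\qquad 0\leq uW'\leq\min\{\tfrac12W,\ 2u^2|W''|\}.
\end{equation}
Consider the sets $\Omega$ of finite perimeter with $\{\varrho\leq R_1\}\Subset\Omega\Subset\{\varrho<R_2\}$, and fix one of them, $\Omega_0$. The functional
\begin{equation}\label{J}
\mathcal J(\Omega)=\int_{\partial\Omega}W-\int(1_\Omega-1_{\Omega_0})\,hW
\end{equation}
has a minimizer $\Omega$ in this class, and $\partial\Omega$ is smooth \cite{Zh,CL}. A generic path from $N'$ to infinity crosses $\partial\Omega$ an odd number of times. So some component $S$ of $\partial\Omega$ bounds a compact domain $D\supset N'$. We call such an $S$ a \emph{bubble}. By (\ref{c1}), $|S|\geq\alpha_0$.

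\begin{lem}\label{var}
Put $w=\log u$, $\vartheta=uW'/W$ and $\G=|W''||\nabla u|^2/W$. Let $S$ be a bubble with second fundamental form $\II$. Then, for all functions $f$,
\begin{equation}\label{v1}
\begin{split}
\int_S\Big(\Lambda+\tfrac12h^2-|\nabla h|+\G+\tfrac12\big(|\E|^2&+|\II|^2+\tr\sigma\big)\Big)f^2\\
&\leq\int_S\Big(\tfrac43|\nabla^Sf|^2+K_Sf^2\Big).
\end{split}
\end{equation}
Moreover,
\begin{align}
&\int_S|\nabla^Sw|^2\leq\int_S\Big(K_S+\tfrac12|\II|^2+2|\E|^2+\tr\sigma+2\G+|h||\nabla w|\Big),\label{v2}\\
&\int_S\frac{2|\nabla^S\Psi|^2+u^2\G}{W}\leq\int_S\frac{u^2}{W}\Big(\vartheta|\E|^2+\vartheta|\nabla^Sw|^2+|h||\nabla w|+|\nabla h|\Big).\label{v3}
\end{align}
\end{lem}

\begin{pf}
Let $\nu$ point out of $\Omega$, let $H=\tr\II$, and put $\rho=\log W$. Then $\nabla\rho=\vartheta\nabla w$ with $0\leq\vartheta\leq\frac12$. The first variation gives $H+\rho_\nu=h$. The second variation gives
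\begin{equation}\label{sv}
\int_SW|\nabla^S\psi|^2\geq\int_SW\psi^2\big(|\II|^2+Ric(\nu,\nu)+\triangle_S\rho+H\rho_\nu-\triangle\rho+h_\nu\big)
\end{equation}
for all $\psi$. By (\ref{st}),
\begin{equation}\label{lr}
-\triangle\rho=\vartheta(\lambda-|\E|^2)+\G+|\nabla\rho|^2 .
\end{equation}
The Gauss equation and (\ref{st}) give two expressions for the normal Ricci curvature:
\begin{align}
Ric(\nu,\nu)&=\tfrac12R-K_S+\tfrac12H^2-\tfrac12|\II|^2,\label{g1}\\
Ric(\nu,\nu)&=2u^{-2}|\nabla^S\Psi|^2+\sigma(\nu,\nu)-Hw_\nu-u^{-1}\triangle_Su .\label{g2}
\end{align}

To prove (\ref{v1}), use (\ref{lr}) and (\ref{g1}) in (\ref{sv}), and take $\psi=W^{-1/2}f$. After an integration by parts, the terms with tangential derivatives add up on the left to
\[
|\nabla^Sf|^2+f\langle\nabla^Sf,\nabla^S\rho\rangle-\tfrac34f^2|\nabla^S\rho|^2\leq\tfrac43|\nabla^Sf|^2 .
\]
On the right we have $\frac12H^2+H\rho_\nu+\rho_\nu^2\geq\frac12h^2$ and
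\[
\tfrac12R+\vartheta(\lambda-|\E|^2)\geq\Lambda+\tfrac12|\E|^2+\tfrac12\tr\sigma .
\]

To prove (\ref{v2}), equate (\ref{g1}) and (\ref{g2}) and integrate. We have $\int_Su^{-1}\triangle_Su=\int_S|\nabla^Sw|^2$. By (\ref{W}), $-Hw_\nu=-hw_\nu+\vartheta w_\nu^2\leq|h||\nabla w|+2\G$.

To prove (\ref{v3}), use (\ref{lr}) and (\ref{g2}) in (\ref{sv}), and take $\psi=u/W$. An integration by parts gives
\[
\int_SW\Big(|\nabla^S\psi|^2+\psi^2\big(u^{-1}\triangle_Su-\triangle_S\rho\big)\Big)=\int_S\frac{u^2}{W}\,\vartheta|\nabla^Sw|^2 .
\]
It remains to note that $H(\rho_\nu-w_\nu)=(1-\vartheta)(\vartheta w_\nu-h)w_\nu\geq-|h||\nabla w|$.
\end{pf}

\subsection{Estimates near infinity}

Take $W=u^{1/2}$ and $h_0=0$, and let $N'$ run through an exhaustion of $N$. We obtain bubbles $S_j=\partial D_j$, and every compact set lies in $D_j$ for large $j$. Here $\G=\frac14|\nabla w|^2$. By (\ref{bar}) and (\ref{v1}), Lemma \ref{surf} applies to $S_j$, and
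\[
\int_{S_j}\big(|\E|^2+|\nabla w|^2\big)\leq C .
\]
Put $a_j=\exp(w_{S_j})$ and $b_j=b_{S_j}$. The second inequality in (\ref{sob}), followed by the first, gives
\begin{equation}\label{conc}
\int_{S_j}\Big(\frac{u^2}{a_j^2}+\frac{a_j^2}{u^2}\Big)\leq C,\qquad \int_{S_j}a_j^2(b-b_j)^2\leq C .
\end{equation}
Hence $\int_{S_j}|u_\nu|\leq Ca_j$ and $\int_{S_j}|\nabla^S\Psi|\leq\int_{S_j}u|\E|\leq Ca_j$. By (\ref{flux}), (\ref{sob}) and (\ref{komar}),
\begin{equation}\label{cacc}
\M(D_j)\leq Ca_j,\qquad \int_{D_j\cap\{u<s\}}\Big(u+\frac{|\nabla u|^2}{s}\Big)\leq Ca_j\quad\text{for all }s>0 .
\end{equation}

\begin{lem}\label{inf}
We have $a_j\to\infty$, and $a_j(b-b_j)\to-\infty$ uniformly on compact sets.
\end{lem}

\begin{pf}
Since $\E\not\equiv0$, (\ref{cacc}) shows that $\liminf a_j>0$. Suppose that $a_j$ is bounded along a subsequence. By (\ref{conc}), there is a function $\beta\in C_c^\infty((0,\infty))$, $0\leq\beta\leq1$, such that $|S_j\cap\{\beta(u)<1\}|\leq\alpha_0/2$ along this subsequence. By (\ref{cacc}), $\beta(u)$ and $|\nabla\beta(u)|$ are integrable on $N$. So there is a cut-off function $\chi$, equal to $0$ near $N_0$ and to $1$ outside a compact set, with $\int_N|\nabla(\chi\beta(u))|<\alpha_0/2$. For large $j$, the function $1_{D_j}(1-\chi\beta(u))$ then violates (\ref{c1}). Thus $a_j\to\infty$.

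By (\ref{c3}), for almost every $t\in(\inf b,\sup b)$ we have $\liminf_j|S_j\cap\{b\geq t\}|>0$. With (\ref{conc}) and $a_j\to\infty$, this gives $\liminf b_j\geq t$. So $b_j\to\sup b$. The supremum is not attained, and the second claim follows.
\end{pf}

For each $j$ we now replace
\[
(u,\Psi,b)\qquad\text{by}\qquad\big(u/a_j,\ \Psi/a_j,\ a_j(b-b_j)\big),
\]
and keep the same letters. This amounts to rescaling $X$. It does not change $g$, $\E$, $N_0$ or $\alpha_0$, and the estimates above hold with $a_j=1$ and $b_j=0$. Lemma \ref{inf} becomes
\begin{equation}\label{zero}
u\to0,\qquad b\to-\infty\qquad\text{uniformly on compact sets as }j\to\infty .
\end{equation}

The next lemma locates a slab in which we will trap the second bubble.

\begin{lem}\label{slab}
There are constants $L,\delta,c_1>0$ and a smooth function $0\leq\beta\leq1$ supported in $J=[1/(2L),2L]$, all depending only on $\Lambda$ and $\alpha_0$, with the following property. For each large $j$ there is $\tau\in[-L,L]$ such that $f=1_{D_j}\beta(u)$ satisfies
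\begin{equation}\label{win}
\frac1\delta\int_{\{\tau<b<\tau+\delta\}}f|\nabla b|\ \geq\ c_1+\int_{\{\tau\leq b\leq\tau+3\delta\}}|Df| .
\end{equation}
\end{lem}

\begin{pf}
By (\ref{conc}), we can choose $L$ so that
\begin{equation}\label{good}
2/L\leq u\leq L/2,\qquad |b|\leq L/2
\end{equation}
on $S_j$ outside a set of area $\alpha_0/2$. Let $\chi$ be a fixed cut-off function of $(u,b)$ which equals $1$ on the set (\ref{good}) and is supported in $T=\{1/L\leq u\leq L,\ |b|\leq L\}$. By (\ref{zero}), $\chi=0$ near $N_0$ for large $j$. We apply (\ref{c1}) to $1_{D_j}(1-\chi)$, and then use the Cauchy-Schwarz inequality and (\ref{cacc}):
\[
\frac{\alpha_0}2\leq\int_{D_j}|\nabla\chi|\leq C\int_{D_j\cap T}(1+|\nabla u|)\leq C\operatorname{Vol}(D_j\cap T)^{1/2}.
\]
Choose $\beta=1$ on $[1/L,L]$. Then $\int_{\{|b|\leq L\}}f|\nabla b|\geq c$. On the other hand, $\int_N|Df|\leq C$ by (\ref{cacc}) and $|S_j|\leq C$.

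Divide $[-L,L]$ into $n$ intervals $[\tau,\tau+\delta]$, where $\delta=2L/n$. The left sides of (\ref{win}) add up to at least $cn/(2L)$. The integrals on the right add up to at most $4C$. For a fixed large $n$, one of the intervals therefore satisfies (\ref{win}) with $c_1=c/(4L)$.
\end{pf}

\subsection{Proof of Proposition \ref{main} and Theorem \ref{T1}}

\begin{pf}
\emph{Step 1. The second bubble.} For a compact set $N'$, let $\alpha(N')$ be the infimum of $|\partial D|$ over smooth compact domains $D\supset N'$. It is nondecreasing in $N'$. Since $|S_j|\leq C$, we have $\alpha_\infty:=\sup_{N'}\alpha(N')\leq C$.

Let $\varepsilon>0$ be small. Choose a compact connected $N'\supset N_0$ with $\alpha(N')\geq\alpha_\infty-\varepsilon$, and choose a barrier $h_+$ for it. Let $N''$ be the union of $\{\varrho\leq R_1\}$ and the support of $h_+$. Next take $j$ large, and let $\tau$ and $f$ be given by Lemma \ref{slab}. We may assume that $N''\subset D_j$ and, by (\ref{zero}), that $b<-L$ and $u<1/(2L)$ on as large a neighbourhood of $N''$ as we wish.

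By smoothing a function of $b$, choose a smooth $k:N\to[-1,1]$ with $|\nabla k|\leq C/u$ and
\[
\begin{array}{ll}
k=1\ \text{ where } b\leq\tau+\delta,& \quad k\geq0\ \text{ where } b\leq\tau+\frac53\delta,\\[2pt]
k=-1\ \text{ where } b\geq\tau+2\delta,& \quad k\leq0\ \text{ where } b\geq\tau+\frac43\delta .
\end{array}
\]
Let $\zeta$ be a compactly supported cut-off function with $\zeta=1$ on $D_j$ and $|\nabla\zeta|\leq1$. For a constant $C_1$ to be fixed in Step 2, define
\[
W=1+\varepsilon\big(1-e^{-\sqrt u}\big),\qquad h_0=\varepsilon C_1\,\zeta\,\beta(u)\,k .
\]
The weight $W$ satisfies (\ref{W}). Choose a smooth compact domain $D'\supset\operatorname{supp}\zeta$ with $|\partial D'|\leq\alpha_\infty+\varepsilon$. Finally, choose a barrier $h_-$ whose support is farther from $D'$ than the diameter bound of Lemma \ref{surf}.

For a generic $t\in(\tau+\frac43\delta,\tau+\frac53\delta)$, put $\Omega_0=D'\cap\{b<t\}$. By (\ref{c3}), its perimeter is at most $\alpha_\infty+\varepsilon$. We have $h\geq0$ on $\Omega_0$ and $h\leq0$ off $\Omega_0$. Let $\Omega$ minimize (\ref{J}), and let $S=\partial D$ be a bubble. Then $\mathcal J(\Omega)\leq\mathcal J(\Omega_0)$ gives
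\[
|\partial\Omega|+\int|1_\Omega-1_{\Omega_0}||h|\leq(1+\varepsilon)(\alpha_\infty+\varepsilon).
\]
Since $|S|\geq\alpha(N')\geq\alpha_\infty-\varepsilon$, we obtain
\begin{equation}\label{near}
|\partial\Omega\setminus S|+\int|1_\Omega-1_{\Omega_0}||h_0|\leq C\varepsilon,
\end{equation}
where $C$ does not depend on $C_1$.

\medskip
\emph{Step 2. The position of $S$.} Let $\eta$ be the piecewise linear function which is $0$ outside $[\tau,\tau+3\delta]$ and $1$ on $[\tau+\delta,\tau+2\delta]$. Where $f\eta'(b)\neq0$, we have $|h_0|=\varepsilon C_1f$ and $|\nabla b|\leq2L$. So (\ref{near}) gives
\[
\int_\Omega f\eta'(b)|\nabla b|\geq\int_{\Omega_0}f\eta'(b)|\nabla b|-\frac{C}{C_1}
=\frac1\delta\int_{\{\tau<b<\tau+\delta\}}f|\nabla b|-\frac C{C_1}.
\]
On the other hand, (\ref{c2}) applied to $1_\Omega f$ gives
\[
\int_\Omega f\eta'(b)|\nabla b|\leq\int_{\{\tau\leq b\leq\tau+3\delta\}}|Df|+|\partial\Omega\cap D_j\cap\{u\in J\}| .
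\]
We fix $C_1$ so that $C/C_1\leq c_1/2$; it depends only on $\Lambda$ and $\alpha_0$. For small $\varepsilon$, (\ref{win}) and (\ref{near}) now imply
\begin{equation}\label{pos}
|S\cap D_j\cap\{u\in J\}|\geq c_1/4 .
\end{equation}

Where $u\in J$ we have $\G\geq c\varepsilon|\nabla u|^2$. Hence
\begin{equation}\label{abs}
|\nabla h_0|+|h_0||\nabla w|\leq C\varepsilon(1+|\nabla u|)1_{\{u\in J\}}\leq\big(\tfrac12\G+C\varepsilon\big)1_{\{u\in J\}} .
\end{equation}
For small $\varepsilon$, (\ref{bar}), (\ref{abs}) and (\ref{v1}) show that $S$ satisfies (\ref{spec}), and that
\begin{equation}\label{bd}
\int_S\big(\G+|\E|^2+|\II|^2+\tr\sigma\big)\leq C .
\end{equation}
In particular $\operatorname{diam}S\leq C$. By (\ref{pos}), $S$ contains a point of $D_j$ at which $u\geq1/(2L)$. The choices of $j$ and $h_-$ now show that $S$ does not meet the supports of $h_\pm$. Thus $h=h_0$ near $S$.

\medskip
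\emph{Step 3. The energy in $D$ is small.} By (\ref{v2}), (\ref{abs}) and (\ref{bd}),
\begin{equation}\label{dw}
\int_S|\nabla^Sw|^2\leq C .
\end{equation}
Our choice of $W$ gives $u^2\vartheta\leq C\varepsilon$ for all values of $u$, and $u^2\G\geq c\varepsilon u^{1/2}|\nabla u|^2$ where $u\leq1$. Substituting (\ref{abs}), (\ref{bd}) and (\ref{dw}) into (\ref{v3}), we get
\begin{equation}\label{key}
\int_S|\nabla^S\Psi|^2\leq C\varepsilon,\qquad \int_{S\cap\{u\leq1\}}u^{1/2}u_\nu^2\leq C .
\end{equation}
By (\ref{flux}), (\ref{sob}) and (\ref{bd}), it follows that
\begin{equation}\label{up}
\M(D)\leq C\sqrt\varepsilon .
\end{equation}

\medskip
\emph{Step 4. The energy in $D$ is not small.} By (\ref{sob}) and (\ref{dw}), $\|w-w_S\|_{L^2(S)}\leq C$. Together with (\ref{pos}), this gives $|w_S|\leq C$. The second inequality in (\ref{sob}) then gives $\int_Su^{-9/2}\leq C$. So for $0<s<\frac12$ we have $|S\cap\{u<s\}|\leq Cs$ and, by (\ref{key}),
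\[
\int_{S\cap\{u<2s\}}|u_\nu|\leq C\Big(\int_{S\cap\{u<2s\}}u^{-1/2}\Big)^{1/2}\leq Cs^2 .
\]

For fixed $s$ and large $j$, we have $u<s/2$ near $N_0$ by (\ref{zero}). Apply (\ref{c1}) to the characteristic function of $D\cap\{u<s'\}$. For almost every $s'\in(s/2,s)$ it gives $|D\cap\{u=s'\}|\geq\alpha_0-Cs$. Where $s/2<u<s$, the integrand on the left of (\ref{komar}) is at least $\sqrt{2\Lambda}\,|\nabla u|$. By the coarea formula,
\[
2\M(D)\geq\sqrt{2\Lambda}\ \frac s2\,(\alpha_0-Cs)-Cs^2 .
\]
Fixing a small $s$ which depends only on $\Lambda$ and $\alpha_0$, we obtain $\M(D)\geq c$. This contradicts (\ref{up}) when $\varepsilon$ is small, and Proposition \ref{main} is proved.

\medskip
To prove Theorem \ref{T1}, we pass to the universal cover. It is strongly causal, has $\theta=0$, and satisfies (\ref{two}) by Proposition \ref{main}. So Lemma \ref{nh} applies with $\xi=0$. As $\Lambda>0$, the surface $S$ of that lemma is a sphere. The case $\xi=0$ in the proof of Theorem \ref{T2} shows that $F$ is parallel and that the metric is (\ref{prod}).
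\end{pf}

\begin{thebibliography}{99}
\bibitem{A} M. T. Anderson, On stationary vacuum solutions to the Einstein equations, Ann. Henri Poincar\'e 1 (2000).
\bibitem{BH} J. Bardeen and G. T. Horowitz, The extreme Kerr throat geometry: a vacuum analog of $AdS_2\times S^2$, Phys. Rev. D 60 (1999).
\bibitem{Be} B. Bertotti, Uniform electromagnetic field in the theory of general relativity, Phys. Rev. 116 (1959).
\bibitem{BF} S. Borghini and M. Fogagnolo, Comparison geometry for substatic manifolds and a related isoperimetric inequality, arXiv preprint (2023).
\bibitem{Chen1} B.-L. Chen, On stationary solutions to the vacuum Einstein field equations, arXiv:1606.00543.
\bibitem{Chen2} B.-L. Chen, On stationary solutions to the non-vacuum Einstein field equations, arXiv preprint (2016).
\bibitem{CL} O. Chodosh and C. Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, Ann. of Math. 199 (2024).
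\bibitem{CKL} A. Colling, D. Katona and J. Lucietti, Rigidity of the extremal Kerr-Newman horizon, Lett. Math. Phys. 115 (2025).
\bibitem{CLS} T. Cruz, V. Lima and A. de Sousa, Min-max minimal surfaces, horizons and electrostatic systems, J. Differential Geom. 128 (2024).
\bibitem{DL} M. Dunajski and J. Lucietti, Intrinsic rigidity of extremal horizons, arXiv preprint (2023).\bibitem{EP} A. Einstein and W. Pauli, On the non-existence of regular stationary solutions of relativistic field equations, Ann. of Math. 44 (1943).
\bibitem{Ga} G. J. Galloway, Maximum principles for null hypersurfaces and null splitting theorems, Ann. Henri Poincar\'e 1 (2000).
\bibitem{GaGr} G. J. Galloway and M. Graf, Rigidity of asymptotically $AdS_2\times S^2$ spacetimes, Adv. Theor. Math. Phys. 23 (2019).
\bibitem{GG} D. Garfinkle and E. N. Glass, Bertotti-Robinson and Melvin spacetimes, Class. Quantum Grav. 28 (2011), arXiv:1109.1535.
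\bibitem{Gr} M. Gromov, Four lectures on scalar curvature, arXiv preprint (2019).
\bibitem{H} S. G. Harris, Conformally stationary spacetimes, Class. Quantum Grav. 9 (1992).
\bibitem{Ha} P. Hartman, Geodesic parallel coordinates in the large, Amer. J. Math. 86 (1964).
\bibitem{He} R. Hermann, On the differential geometry of foliations, Ann. of Math. 72 (1960).
\bibitem{KL1} H. K. Kunduri and J. Lucietti, Uniqueness of near-horizon geometries of rotating extremal $AdS_4$ black holes, Class. Quantum Grav. 26 (2009).
\bibitem{KL2} H. K. Kunduri and J. Lucietti, Classification of near-horizon geometries of extremal black holes, Living Rev. Relativ. 16 (2013).
\bibitem{LP} J. Lewandowski and T. Paw{\l}owski, Extremal isolated horizons: a local uniqueness theorem, Class. Quantum Grav. 20 (2003).
\bibitem{L} A. Lichnerowicz, Th\'eories relativistes de la gravitation et de l'\'electromagn\'etisme, Masson, 1955.
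\bibitem{Me} M. A. Melvin, Pure magnetic and electric geons, Phys. Lett. 8 (1964).
\bibitem{PLJ} T. Paw{\l}owski, J. Lewandowski and J. Jezierski, Spacetimes foliated by Killing horizons, Class. Quantum Grav. 21 (2004).
\bibitem{PH} J. F. Pleba\'nski and S. Hacyan, Some exceptional electrovac type D metrics with cosmological constant, J. Math. Phys. 20 (1979).
\bibitem{Rei} B. L. Reinhart, Closed metric foliations, Michigan Math. J. 8 (1961).
\bibitem{Re} M. Reiris, On static solutions of the Einstein-scalar field equations, Gen. Relativ. Gravit. 49 (2017).
\bibitem{Ro} I. Robinson, A solution of the Maxwell-Einstein equations, Bull. Acad. Polon. Sci. 7 (1959).
\bibitem{Sa} M. S\'anchez, On causality and closed geodesics of compact Lorentzian manifolds and static spacetimes, arXiv:math/0502322.
\bibitem{SY} R. Schoen and S.-T. Yau, The existence of a black hole due to condensation of matter, Comm. Math. Phys. 90 (1983).
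\bibitem{KSMH} H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, Exact solutions of Einstein's field equations, 2nd ed., Cambridge University Press, 2003.
\bibitem{Wy} W. Wylie, A warped product version of the Cheeger-Gromoll splitting theorem, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{Xu} K. Xu, On closed surfaces with nonnegative curvature in the spectral sense, arXiv preprint (2022).
\bibitem{Zh} J. Zhu, Width estimate and doubly warped product, Trans. Amer. Math. Soc. 374 (2021).
\end{thebibliography}
\end{document}
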